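\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\SA}{\mathsf A}
\newcommand{\BS}{\mathbf S}
\newcommand{\id}{\mathbf 1}
\newcommand{\plainL}[1]{\mathsf L^{#1}}
\newcommand{\plainC}[1]{\mathsf C^{#1}}
\DeclareMathOperator{\op}{Op}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral asymptotics for sectors]
{Spectral asymptotics of Weyl operators with symbols cut off to a sector: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Weyl pseudodifferential operator with symbol $\id_\Om\phi$, where
$\Om\subset\R^2$ is a sector and $\phi\in\plainC\infty_0(\R^2)$ is real-valued.
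Derkach and Sobolev proved that its positive and negative eigenvalues behave as
$\pm(4\pi^2)^{-1}|\phi(0,0)|\,k^{-1}\log k$, and that they are $O(k^{-1})$ when $\phi(0,0)=0$.
We give a short proof of both statements, which also yields a remainder estimate.

The proof consists in applying the operator to cosines on unit intervals and integrating by
parts twice. This shows that, modulo the weak trace class, the operator is an orthogonal sum of
$2\times2$ matrices with eigenvalues $\pm\phi(0,0)(4\pi^2jn)^{-1}$, $j,n=1,2,\dots$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Weyl operator $\op^{\rm w}(a)$ with symbol $a\in\plainL2(\R^2)$ is the integral operator on
$\plainL2(\R)$ with kernel
\begin{align}\label{eq:weyl}
K(x,y)=\frac1{2\pi}\int_\R e^{i(x-y)\xi}\,a\Big(\frac{x+y}2,\xi\Big)\,d\xi.
\end{align}
Plancherel's theorem gives $2\pi\|K\|_{\plainL2}^2=\|a\|_{\plainL2}^2$, so this operator is
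Hilbert-Schmidt. It is self-adjoint if $a$ is real. Our subject is the operator
\begin{align*}
\SA_\Om[\phi]=\op^{\rm w}(\id_\Om\phi),
\end{align*}
where $\id_\Om$ is the indicator of a domain $\Om\subset\R^2$ and $\phi\in\plainC\infty_0(\R^2)$ is
real-valued. We write $\lambda_1^{(\pm)}\ge\lambda_2^{(\pm)}\ge\dots$ for the absolute values of its
positive ($+$) and negative ($-$) eigenvalues, repeated according to multiplicity.
A finite list is continued by zeros.

In time-frequency analysis these eigenvalues measure how well signals can be concentrated in $\Om$,
see \cite{Flandrin} and the survey \cite{Lerner}. Because the symbol jumps across $\p\Om$, they decay
slowly. For bounded domains with piecewise smooth boundary and $\phi=1$ on $\Om$, Ramanathan and Topiwala
\cite{RamTop} obtained the bound $O(k^{-3/4})$, which cannot be improved for an annulus.
Derkach and Sobolev \cite{DS} found that polygons admit the better bound $O(k^{-1}\log k)$.
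They deduced it from an asymptotic formula for the sectors
\begin{align*}
\Om_\theta=\{(x,\xi)\in\R^2:\ 0<\arg(x+i\xi)<\theta\}.
\end{align*}

\subsection{Main result}
The purpose of this paper is to prove that formula by elementary means.

\begin{thm}\label{thm:main}
Suppose that $\theta\in(0,2\pi)$, $\theta\ne\pi$, and that $\phi\in\plainC\infty_0(\R^2)$ is real-valued.
Then, as $k\to\infty$,
\begin{align}\label{eq:main}
\lambda_k^{(\pm)}\big(\SA_{\Om_\theta}[\phi]\big)
=\frac{|\phi(0,0)|}{4\pi^2}\,\frac{\log k}{k}+O\bigg(\frac{\sqrt{\log k}}{k}\bigg).
\end{align}
In the case $\phi(0,0)=0$ one has $\lambda_k^{(\pm)}\big(\SA_{\Om_\theta}[\phi]\big)=O(k^{-1})$.
\end{thm}

\begin{rem}
With $o(k^{-1}\log k)$ in place of the remainder in \eqref{eq:main}, this is \cite[Theorem 1.1]{DS}.
We do not claim that our remainder is optimal.
\end{rem}

\subsection{The method}
The only earlier proof that we know of is the one in \cite{DS}. It replaces $\id_\Om\phi$ by a smooth
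``dual'' symbol, and derives Cwikel-type bounds in logarithmic operator ideals from the
Schatten-von Neumann estimates of \cite{Sobolev}. It then passes from the Weyl to the Kohn-Nirenberg
quantization, and ends with the Birman-Schwinger principle and an eigenvalue estimate for Schr\"odinger
operators from \cite{SobSol}. As noted in \cite{DS}, the last steps can be replaced by an appeal to the
general asymptotic formula of Dauge and Robert \cite{DauRob}.

None of these tools is needed here. After a shear of the phase plane, the kernel of
$\SA_{\Om_\theta}[\phi]$ is smooth except for a jump, of order $|x|^{-1}$, across the line $x+y=0$.
Integrate this kernel by parts against $\cos(\pi ny)$ over the interval $(j-1,j)$.
The endpoints contribute nothing, and the jump produces $\sin(\pi nx)$ on the reflected interval,
with a coefficient proportional to $(jn)^{-1}$. Everything else has norm $O(j^{-2}n^{-1}+j^{-1}n^{-2})$.
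The theorem then comes from the fact that about $t\log t$ pairs $(j,n)$ satisfy $jn\le t$,
whereas only $O(t)$ pairs satisfy $j^2n\le t$.
From operator theory we use only the basic properties of singular values listed in
Sect.~\ref{sect:compact}.

Several ideas are borrowed. The shear is taken from \cite[Remark 1.2]{DS}, which follows \cite{Lerner}.
The splitting of $\R$ into two half-lines, which explains the symmetry between positive and negative
eigenvalues, is from \cite[Sect.~7.3]{DS}. Our estimate \eqref{eq:key} can be viewed as a discrete
counterpart of the expansion of the dual symbol in \cite[Theorem 2.4]{DS}.
Wilson bases and local trigonometric bases were used for approximate diagonalization of pseudodifferential
operators by Tachizawa \cite{Tach} and by Rochberg and Tachizawa \cite{RochTach}.
Lemma \ref{lem:basis} is a form of the classical ``finite rank plus Hilbert-Schmidt'' argument, applied to
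Weyl operators e.g.\ in \cite{HRT}. Finally, Dirichlet's divisor sum is a familiar source of logarithms in
the spectral asymptotics of tensor products, see \cite{GPRV}.

\subsection{Plan of the paper}
The kernel is described in Sect.~\ref{sect:prelim}, and Sect.~\ref{sect:compact} gives a test for the bound
$O(k^{-1})$ on singular values. The main calculation occupies Sect.~\ref{sect:basis}.
Theorem \ref{thm:main} is deduced from it in Sect.~\ref{sect:proof}.

\subsection{Notational conventions}
The norm in $\plainL2(\R)$ is $\|\cdot\|$, and $\id_\pm$ is multiplication by the indicator of the
half-line $\R_\pm$. The relation $X\lesssim Y$ means $X\le CY$. Here and in the symbols $O(\cdot)$ the
constants depend only on $\phi$ and $\theta$. Throughout,
\begin{align*}
\gamma=\frac{\phi(0,0)}{4\pi^2}.
\end{align*}

\section{The kernel: preliminaries}\label{sect:prelim}

\subsection{Reduction to $\theta=\pi/2$ or $\theta=3\pi/2$}
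We need one case of the symplectic covariance of the Weyl quantization.

\begin{lem}\label{lem:shear}
Let $a\in\plainL2(\R^2)$, $c\in\R$ and $S(x,\xi)=(x+c\xi,\xi)$. Then $\op^{\rm w}(a\circ S)$ is unitarily
equivalent to $\op^{\rm w}(a)$.
\end{lem}

\begin{proof}
Conjugating $\op^{\rm w}(a)$ by the Fourier transform, we get the operator with kernel
\begin{align*}
\widehat K(\xi,\eta)=\frac1{2\pi}\int_\R e^{-i(\xi-\eta)x}\,a\Big(x,\frac{\xi+\eta}2\Big)\,dx.
\end{align*}
For Schwartz symbols this follows from \eqref{eq:weyl} by Fourier inversion, and it extends to
$a\in\plainL2$ by continuity. Replacing $a$ by $a\circ S$ multiplies $\widehat K$ by
$e^{ic(\xi^2-\eta^2)/2}$, which amounts to conjugation by the unimodular function $e^{ic\xi^2/2}$.
\end{proof}

Take $c=\cot\theta$. Then $S$ preserves orientation, fixes the $x$-axis pointwise and sends
$(0,\sin\theta)$ to $(\cos\theta,\sin\theta)$. Hence $S^{-1}\Om_\theta$ is $\Om_{\pi/2}$ if $\theta<\pi$,
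and $\Om_{3\pi/2}$ if $\theta>\pi$. The function $\phi\circ S$ lies in $\plainC\infty_0(\R^2)$ and has the
same value at the origin as $\phi$. So from now on we assume that $\theta\in\{\pi/2,3\pi/2\}$, and we write
$\SA=\SA_{\Om_\theta}[\phi]$.

\subsection{The jump of the kernel}
The section $\{\xi:(t,\xi)\in\Om_\theta\}$ is a fixed set $J_\pm$ for $\pm t>0$. Namely,
$J_+=(0,\infty)$, while $J_-=\varnothing$ for $\theta=\pi/2$ and $J_-=\R$ for $\theta=3\pi/2$.
Thus in the half-plane $\pm(x+y)>0$ the kernel $K$ of $\SA$ coincides with
\begin{align}\label{eq:kpm}
K_\pm(x,y)=\frac1{2\pi}\int_{J_\pm}e^{i(x-y)\xi}\,\phi\Big(\frac{x+y}2,\xi\Big)\,d\xi.
\end{align}
Both functions $K_\pm$ are smooth and bounded on all of $\R^2$, and there is an $L>0$ such that they vanish
for $|x+y|\ge L$. The jump of $K$ across the line $x+y=0$ is
\begin{align*}
\beta(x)=K_+(x,-x)-K_-(x,-x).
\end{align*}

\begin{lem}\label{lem:kernel}
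We have
\begin{gather}
|\p_y^mK_\pm(x,y)|\lesssim(1+|y|)^{-1},\qquad m=0,1,2,\label{eq:decay}\\
\beta(x)=\frac{i\pi\gamma}{x}+O(x^{-2}),\qquad |x|\ge1.\label{eq:jump}
\end{gather}
\end{lem}

\begin{proof}
The derivative $\p_y^mK_\pm$ is given by \eqref{eq:kpm} with $\phi(t,\xi)$ replaced by the
$\plainC\infty_0$-function $(\frac12\p_t-i\xi)^m\phi(t,\xi)$. It is therefore bounded, and one integration
by parts in $\xi$ shows that it is $O(|x-y|^{-1})$. Since $|x-y|\ge2|y|-L$ on its support,
\eqref{eq:decay} follows.

Two integrations by parts give
\begin{align*}
K_+(x,-x)=\frac1{2\pi}\int_0^\infty e^{2ix\xi}\phi(0,\xi)\,d\xi=\frac{i\phi(0,0)}{4\pi x}+O(x^{-2}).
\end{align*}
In the same way $K_-(x,-x)=O(x^{-2})$, because $J_-$ has no endpoints. This proves \eqref{eq:jump}.
\end{proof}

\section{Compact operators}\label{sect:compact}

Let $s_1(A)\ge s_2(A)\ge\dots$ be the singular values of a compact operator $A$. We use the following
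textbook facts, see \cite[Ch.~9 and 11]{BS}. First, $s_k(A^*)=s_k(A)$, and multiplication by an orthogonal
projection on either side does not increase $s_k(A)$. Second, $\sum_k s_k(A)^2=\sum_\nu\|Ae_\nu\|^2$ for every
orthonormal basis $\{e_\nu\}$. Third, the Ky Fan inequalities imply that for $k,m\ge1$,
\begin{align}
s_{k+m}(A_1+A_2)&\le s_k(A_1)+s_{m+1}(A_2),\label{eq:fan}\\
\lambda^{(\pm)}_{k+m}(A_1+A_2)&\le\lambda^{(\pm)}_k(A_1)+s_m(A_2),\label{eq:safan}
\end{align}
where $A_1,A_2$ are compact, and in \eqref{eq:safan} also self-adjoint.

The weak trace class $\BS_{1,\infty}$ consists of the compact operators with $s_k(A)=O(k^{-1})$. By the above,
it is closed under sums, adjoints and multiplication by orthogonal projections.

\begin{lem}\label{lem:basis}
Let $R$ be a bounded operator and $\{e_\nu\}$ an orthonormal basis. If
\begin{align*}
\#\{\nu:\|Re_\nu\|>s\}\le Cs^{-1}\quad\text{for all } s>0,
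\end{align*}
then $R\in\BS_{1,\infty}$.
\end{lem}

\begin{proof}
The $l$-th largest of the numbers $\|Re_\nu\|$ is at most $C/l$. In particular, $R$ is Hilbert-Schmidt.
Let $Q$ be the orthogonal projection onto the span of $k$ basis vectors with the largest $\|Re_\nu\|$.
Since $s_{k+1}(RQ)=0$, the inequality \eqref{eq:fan} gives
\begin{align*}
k\,s_{2k}(R)^2\le k\,s_k\big(R(I-Q)\big)^2\le\sum_\nu\|R(I-Q)e_\nu\|^2
\le\sum_{l>k}\frac{C^2}{l^2}\le\frac{C^2}{k}.
\end{align*}
Hence $s_{2k}(R)\le C/k$.
\end{proof}

\section{The operator in the cosine basis}\label{sect:basis}

Put $I_j=(j-1,j)$ and $I_{-j}=-I_j$ for $j\ge1$. For $j\in\Z\setminus\{0\}$ and $n\ge1$ let
\begin{align*}
e_{j,0}=\id_{I_j},\qquad e_{j,n}(x)=\sqrt2\,\id_{I_j}(x)\cos(\pi nx),\qquad
f_{j,n}(x)=\sqrt2\,\id_{I_j}(x)\sin(\pi nx).
\end{align*}
Each of the systems $\{e_{j,n}\}_{n\ge0}$ and $\{f_{j,n}\}_{n\ge1}$ is an orthonormal basis of
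$\plainL2(I_j)$. Therefore the formulas
\begin{align}\label{eq:T}
Te_{j,0}=0,\qquad Te_{j,n}=-\frac{i\gamma}{jn}\,f_{-j,n},\quad n\ge1,
\end{align}
define a compact operator $T$ on $\plainL2(\R)$.

\begin{thm}\label{thm:model}
$\SA-T\in\BS_{1,\infty}$.
\end{thm}

\begin{proof}
We show that for all $j\ne0$ and $n\ge0$,
\begin{align}\label{eq:key}
\|(\SA-T)e_{j,n}\|\lesssim\frac1{j^2(n+1)}+\frac1{|j|(n+1)^2}.
\end{align}
If $y\in I_j$, then $|y-j|<1$ and $1+|y|\ge|j|$. So \eqref{eq:decay} and the support property of $K_\pm$ give
\begin{align}\label{eq:strip}
\sup_{y\in I_j}|\p_y^mK_\pm(x,y)|\lesssim|j|^{-1}\chi_j(x),\qquad m=0,1,2,
\end{align}
where $\chi_j$ is the indicator of $\{x:|x+j|\le L+1\}$. Note that $\|\chi_j\|\lesssim1$.
The case $m=0$ yields \eqref{eq:key} for $n=0$.

Now let $n\ge1$ and fix $x$. The point $y=-x$ cuts $I_j$ into at most two intervals, with $K=K_-$ to its left
and $K=K_+$ to its right. On each of them write $e_{j,n}=(\pi n)^{-1}f_{j,n}'$ and integrate by parts.
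The endpoints of $I_j$ give no contribution, since $\sin(\pi ny)$ vanishes at the integers.
The point $y=-x$ contributes $-\beta(x)f_{j,n}(-x)=\beta(x)f_{-j,n}(x)$, an expression which is zero
when $-x\notin I_j$. Thus
\begin{align}\label{eq:parts}
(\SA e_{j,n})(x)=\frac{\beta(x)}{\pi n}\,f_{-j,n}(x)-\frac1{\pi n}\int_{I_j}\p_yK(x,y)\,f_{j,n}(y)\,dy,
\end{align}
where $\p_yK$ is the pointwise derivative, defined for $y\ne-x$.

For $x\in I_{-j}$ we have $\beta(x)=-i\pi\gamma/j+O(j^{-2})$. This follows from \eqref{eq:jump} if $|j|\ge2$,
and from the boundedness of $\beta$ if $|j|=1$. Hence the first term on the right of \eqref{eq:parts}
differs from $Te_{j,n}$ by a function of norm $O(j^{-2}n^{-1})$.

In the integral write $f_{j,n}=-(\pi n)^{-1}e_{j,n}'$ and integrate by parts again on the same intervals.
This produces at most four boundary terms containing $\p_yK_\pm$ and at most two integrals containing
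$\p_y^2K_\pm$, all with the factor $(\pi n)^{-1}$. By \eqref{eq:strip},
\begin{align*}
\bigg|\int_{I_j}\p_yK(x,y)\,f_{j,n}(y)\,dy\bigg|\lesssim\frac{\chi_j(x)}{|j|\,n}.
\end{align*}
So the second term in \eqref{eq:parts} has norm $O(|j|^{-1}n^{-2})$, and \eqref{eq:key} is proved.

By \eqref{eq:key}, the inequality $\|(\SA-T)e_{j,n}\|>s$ forces $j^2(n+1)\lesssim s^{-1}$ or
$|j|(n+1)^2\lesssim s^{-1}$. For every $t>0$ the number of pairs of positive integers $(p,q)$ with
$p^2q\le t$ is at most $\sum_{p\ge1}tp^{-2}\le2t$. Hence there are $O(s^{-1})$ such indices $(j,n)$, and
Lemma \ref{lem:basis} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\subsection{The case $\phi(0,0)=0$}
Here $T=0$, so Theorem \ref{thm:model} gives $\lambda_k^{(\pm)}(\SA)\le s_k(\SA)=O(k^{-1})$.
This is the second assertion of Theorem \ref{thm:main}.

\subsection{Spectral symmetry}
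The operator $T$ maps $\plainL2(\R_\pm)$ into $\plainL2(\R_\mp)$, so that $B:=T\id_+=\id_-T$.
Set $M=B+B^*$. As $\SA$ is self-adjoint, Theorem \ref{thm:model} shows that
\begin{align}\label{eq:AM}
\SA-M=(\SA-T)\id_++\big(\id_-(\SA-T)\big)^*\in\BS_{1,\infty}.
\end{align}
The functions $e_{j,0}$, $e_{j,n}$, $f_{-j,n}$ with $j,n\ge1$ form an orthonormal basis of $\plainL2(\R)$,
and by \eqref{eq:T},
\begin{align*}
Me_{j,0}=0,\qquad Me_{j,n}=-\frac{i\gamma}{jn}\,f_{-j,n},\qquad Mf_{-j,n}=\frac{i\gamma}{jn}\,e_{j,n}.
\end{align*}
On the plane spanned by $e_{j,n}$ and $f_{-j,n}$ the operator $M$ thus has the eigenvalues $\pm\gamma/(jn)$.
Consequently,
\begin{align}\label{eq:specM}
\lambda_k^{(+)}(M)=\lambda_k^{(-)}(M)=\frac{|\gamma|}{t_k},
\end{align}
where $t_1\le t_2\le\dots$ is the list of the products $jn$, one for each ordered pair $j,n\ge1$.

\subsection{Proof of formula \eqref{eq:main}}
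The counting function of the sequence $t_k$ is Dirichlet's divisor sum
\begin{align*}
D(t)=\#\{(j,n):jn\le t\}=\sum_{1\le j\le t}\lfloor t/j\rfloor=t\log t+O(t),\qquad t\ge1.
\end{align*}
From $D(t_k-1)<k\le D(t_k)$ we get $k/t_k=\log t_k+O(1)$. Since $t_k\le k$, this implies
$1\le k/t_k\le\log k+O(1)$, and so $\log t_k=\log k+O(\log\log k)$. Therefore
\begin{align}\label{eq:tk}
\frac1{t_k}=\frac{\log k+O(\log\log k)}{k},\qquad k\to\infty.
\end{align}

Apply \eqref{eq:safan} to the sums $M=\SA+(M-\SA)$ and $\SA=M+(\SA-M)$. In view of \eqref{eq:AM} and
\eqref{eq:specM}, for $1\le m<k$ we obtain
\begin{align*}
\frac{|\gamma|}{t_{k+m}}-\frac Cm\le\lambda_k^{(\pm)}(\SA)\le\frac{|\gamma|}{t_{k-m}}+\frac Cm.
\end{align*}
For large $k$ choose $m=\lfloor k/\sqrt{\log k}\rfloor$. Then $k\pm m=k\big(1+O(1/\sqrt{\log k})\big)$, and by
\eqref{eq:tk} both bounds equal
\begin{align*}
|\gamma|\,\frac{\log k}{k}+O\bigg(\frac{\sqrt{\log k}}{k}\bigg).
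\end{align*}
This is \eqref{eq:main}, and Theorem \ref{thm:main} is proved. \qed

\end{document}
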